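\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\St}{\operatorname{St}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Quasi-isometric classification by folding]{Quasi-isometric classification of right-angled Artin groups of weak type I and type II by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang proved that a right-angled Artin group (RAAG) quasi-isometric to one of weak type I or of type II is commensurable with it, and that both are special subgroups of a single RAAG. The two cases have separate and long proofs. We give one short proof which covers both, as well as a somewhat larger class. Its main step is an induction that folds any finite subset of the extension graph into a fixed subgraph. This replaces the deformation of standard flats in the first case, and the wall-by-wall construction in the second.

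\smallskip
\noindent\textbf{AMS classification numbers}. 20F65, 20F67, 20F69
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
A finite simplicial graph $\Ga$ determines a right-angled Artin group (RAAG) $G(\Ga)$. Its generators are the vertices of $\Ga$, and its relations say that adjacent vertices commute. Commensurable groups are quasi-isometric, and we are concerned with the RAAGs for which the converse holds.

It does not always hold. The RAAGs defined by trees of diameter at least three form one quasi-isometry class \cite{BN} and infinitely many commensurability classes \cite{CKZ}. Margolis \cite{Mar} extended the former result to many RAAGs that split over $\Z$. On the rigid side, Bestvina, Kleiner and Sageev \cite{BKS} showed that quasi-isometric atomic RAAGs are isomorphic, and Huang \cite{H1} determined the RAAGs quasi-isometric to a given one with finite outer automorphism group. See \cite{BBP} for recent rigidity results on quasi-isometric embeddings.

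In \cite{H2}, Huang went on to treat two classes in which adjacent transvections or partial conjugations occur. We know of no other proof of those classification theorems. The purpose of this paper is to give a much shorter one.

\subsection{Main results}
Write $\lk_\Ga(v)$ for the set of neighbours of a vertex $v$, and put $\St_\Ga(v)=\lk_\Ga(v)\cup\{v\}$. Vertices with the same star are \emph{twins}.

\begin{definition}\label{def:types}
Let $\Ga$ be a connected finite simplicial graph.
\begin{enumerate}
\item $\Ga$ is of \emph{weak type I} if no star separates it, and it is not the union of the stars of two vertices at distance two.
\item $\Ga$ is of \emph{type II} if $\Ga\setminus(\lk_\Ga(v)\cap\lk_\Ga(w))$ is connected whenever $v\ne w$.
\item $\Ga$ satisfies \emph{condition} (T) if $\Ga\setminus(\lk_\Ga(v)\cap\lk_\Ga(w))$ is connected whenever $\St_\Ga(v)\neq\St_\Ga(w)$.
\end{enumerate}
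\end{definition}

The first two notions are Huang's. Both imply (T), by Lemma~\ref{lem:types}. For a graph of neither type that satisfies (T), glue a pentagon to a hexagon along the star of a vertex and add a twin of that vertex.

Special subgroups are certain finite index subgroups which are again RAAGs (Section~\ref{sec:special}). Prime graphs are introduced in Definition~\ref{def:prime}.

\begin{thm}\label{thm:main}
Suppose $\Ga$ satisfies \textup{(T)}. Then $\Ga$ has a full subgraph $\Ga_0$ such that the following are equivalent for every finite simplicial graph $\Ga'$.
\begin{enumerate}
\item $G(\Ga')$ is quasi-isometric to $G(\Ga)$.
\item $G(\Ga')$ is commensurable with $G(\Ga)$.
\item $G(\Ga')$ is isomorphic to a finite index subgroup of $G(\Ga_0)$.
\item $G(\Ga')$ is isomorphic to a special subgroup of $G(\Ga_0)$.
\end{enumerate}
Up to isomorphism, $\Ga_0$ is the unique prime graph whose RAAG is quasi-isometric to $G(\Ga)$. If no star separates $\Ga$, then $\Ga_0=\Ga$.
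\end{thm}

For weak type I this is \cite[Theorem 1.3]{H2}. For type II it is \cite[Theorem 1.6]{H2}, in the sharper form proved in Section 6 of that paper. We also recover the other two classification statements of \cite{H2}.

\begin{cor}\label{cor:main}
Quasi-isometric RAAGs of weak type I are isomorphic. There is an algorithm which, given $\Ga$ satisfying \textup{(T)} and an arbitrary $\Ga'$, decides whether $G(\Ga)$ and $G(\Ga')$ are quasi-isometric.
\end{cor}

\subsection{Comments on the proof}
No result of \cite{H2} is assumed. Besides standard facts, we use two theorems from the earlier paper \cite{H1}, both of which \cite{H2} also uses: the stability of certain standard flats, and the presentation of special subgroups.

A quasi-isometry induces an isomorphism of extension graphs. Removing the star of a vertex $v$ from the extension graph leaves components called $v$-branches. We count the branches that quasi-isometries can exchange with one another, and let $d(v)$ be the greatest common divisor of these counts. Dividing the components of $\Ga\setminus\St_\Ga(v)$ into $d(v)$ equal shares gives a finite $CAT(0)$ cube complex $K$, whose vertices $\xi$ index subgraphs $\Phi(\xi)$ covering $\Ga$. This much of the strategy is Huang's. Branches and their basic properties, exchanges, the proportionality of the counts, primeness and the complex $K$ all appear in \cite{H2} for type II. We give short proofs of what we need.

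The difficulty is to show that the subgraphs $\Phi(\xi)$ are copies of one graph $\Ga_0$, that they fit together as in a special subgroup, and that $\Ga_0$ is a quasi-isometry invariant. Our proof differs from \cite{H2} in three ways.
\begin{enumerate}
\item A single folding statement, Proposition~\ref{prop:fold}, settles these three points. It produces a map $\Ga\to\Ga_0$ that is an isomorphism on every $\Phi(\xi)$ at once, and hence a local isometry from $K$ to the Salvetti complex of $\Ga_0$. The successive straightening procedures and the filtration of $K$ in \cite[Section 6]{H2} are not needed.
\item We count branches modulo the free abelian group generated by all twins of $v$. Weak type I then becomes the case where the complex $K$ of $\Ga$ is a point. The construction of invariant atlases in \cite[Section 5]{H2} is not needed.
\item We obtain the isomorphism of extension graphs from maximal standard flats alone. We use neither general stable subcomplexes nor the invariance of product decompositions, and the centre needs no separate treatment.
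\end{enumerate}
Our coordinates on $K$ are modelled on the consistency conditions of \cite{BKMM}, and simplifying by folds is in the spirit of \cite{Sta}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the quoted facts. Section~\ref{sec:branches} describes the branches, and Section~\ref{sec:qi} shows how quasi-isometries act on them. Section~\ref{sec:fold} contains the folding argument and the proofs of the main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
A set of vertices is identified with the full subgraph it spans. For a subset $C$ of a graph, $\partial C$ is the set of vertices outside $C$ with a neighbour in $C$. For $\Theta\subset\Ga$, the set of vertices of $\Ga$ adjacent to all of $\Theta$ is $\Theta^\perp$.

We write $G=G(\Ga)$ and $G'=G(\Ga')$, and use the standard word metrics. Hausdorff distance is denoted by $d_H$. A set is \emph{coarsely contained} in another if it lies in a finite neighbourhood of it.

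\begin{lem}\label{lem:types}
Graphs of weak type I and graphs of type II satisfy \textup{(T)}.
\end{lem}

\begin{proof}
Only weak type I needs an argument. Let $L=\lk_\Ga(v)\cap\lk_\Ga(w)$, where, say, $\St_\Ga(w)\not\subset\St_\Ga(v)$. If $v$ and $w$ are adjacent, then $\Ga\setminus L$ is the union of the connected sets $\St_\Ga(v)\setminus L$ and $\Ga\setminus\St_\Ga(v)$, and an edge at $w$ joins them. If $v$ and $w$ are at distance two, then $\Ga\setminus L$ is the union of the connected sets $\Ga\setminus\St_\Ga(v)$ and $\Ga\setminus\St_\Ga(w)$, which intersect. Otherwise $L$ is empty.
\end{proof}

\subsection{$CAT(0)$ cube complexes}\label{sec:cubes}
We use three standard facts; see \cite{BH,Che,HW}. Filling in the cubes of a median graph gives a $CAT(0)$ cube complex. Finitely many pairwise intersecting convex subcomplexes have a common vertex (Helly's property). Finally, consider a combinatorial map from a $CAT(0)$ cube complex to a nonpositively curved one. If it embeds every vertex link as a full subcomplex, then it lifts to an isomorphism onto a convex subcomplex of the universal cover.

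The universal cover of the Salvetti complex of $G$ is a $CAT(0)$ cube complex $X(\Ga)$ whose $1$-skeleton is the Cayley graph. Every coset $xG(\Theta)$ with $\Theta\subset\Ga$ spans a convex subcomplex. The coset is a \emph{standard flat} if $\Theta$ is a clique, and a \emph{maximal flat} if $\Theta$ is a maximal clique.

\subsection{Basics about RAAGs}\label{sec:raag}
The \emph{extension graph} $\La$ of $\Ga$, introduced in \cite{KK}, has the conjugates of the vertices of $\Ga$ as its vertices. Two distinct vertices are adjacent if they commute. We write $\St(v)$ and $\lk(v)$ for stars and links in $\La$, and $\La'$ for the extension graph of $\Ga'$. The group $G$ acts on $\La$ by $g\cdot u=gug^{-1}$. Put
\[
\Ga_x=x\cdot\Ga\quad(x\in G),\qquad P_u=\{x\in G: u\in\Ga_x\}\quad(u\in\La).
\]

\begin{lem}\label{lem:basic}
Let $\Theta,\Theta'\subset\Ga$.
\begin{enumerate}
\item $G(\Theta)\cap G(\Theta')=G(\Theta\cap\Theta')$, and the normalizer of $G(\Theta)$ is $G(\Theta)\times G(\Theta^\perp)$. In particular, the centralizer of $v\in\Ga$ is $G(\St_\Ga(v))=P_v$.
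\item $\La\cap G(\Theta)=G(\Theta)\cdot\Theta$.
\item Every clique of $\La$ lies in some $\Ga_x$.
\item If $Q_1,\dots,Q_k$ are cliques of $\La$, then $\bigcap\langle Q_i\rangle=\langle\bigcap Q_i\rangle$.
\item A set that is coarsely contained in each of finitely many subgroups of $G$ is coarsely contained in their intersection.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) see \cite[Lemma 2.7]{DKR} and \cite[Proposition 2.2]{CCV}. Part (2) follows by applying the retraction $G\to G(\Theta)$. For (3), conjugate one member $v$ of the clique into $\Ga$. By (1) and (2) the others lie in the extension graph of $\lk_\Ga(v)$, and we induct on $|\Ga|$. For (4), the intersection is conjugate to some $G(\Theta)$ by (3) and \cite[Proposition 2.6]{DKR}. It is therefore generated by the vertices of $\La$ that it contains, and $\La\cap\langle Q_i\rangle=Q_i$ by (2) and (3). Part (5) is \cite[Lemma 2.2]{MSW}.
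\end{proof}

A standard flat $F=xG(Q)$ determines the clique $\Delta(F)=x\cdot Q$, and is at finite Hausdorff distance from $\langle\Delta(F)\rangle$. By (4) and (5), for $u\in\La$,
\begin{equation}\label{eq:direction}
\langle u\rangle\text{ is coarsely contained in }F\iff u\in\Delta(F)\ \Longrightarrow\ F\subset P_u.
\end{equation}
The centralizer of a maximal clique $M\subset\Ga$ is $G(M)$. It follows that $\Delta$ is a bijection from maximal flats to maximal cliques of $\La$, and that $P_u$ is the union of the maximal flats $F$ with $u\in\Delta(F)$.

Let $[v]$ be the set of twins of $v$ in $\La$, including $v$, and let $A_v=\langle[v]\rangle$. If $v\in\Ga$, then $[v]$ lies in every maximal clique containing $v$, so it is also the set of twins of $v$ in $\Ga$. In that case
\[
P_v=A_v\times H_v,\qquad\text{where }H_v=G(\St_\Ga(v)\setminus[v]).
\]

The \emph{direction} of an oriented edge $(x,xs)$, $s\in\Ga$, is $x\cdot s\in\La$. Opposite sides of a square have the same direction. So for $w\in\La$ we can define the \emph{height} $h_w(x)$ as the signed number of edges of direction $w$ in any path from $1$ to $x$. The function $h_w\colon G\to\Z$ is $1$-Lipschitz. It is constant on a standard flat $F$ if $w\notin\Delta(F)$, and constant on $P_u$ if $u\notin\St(w)$, because these sets contain no edge of direction $w$. If $a$ commutes with $w$, then $h_w(ax)=h_w(a)+h_w(x)$.

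\subsection{Special subgroups}\label{sec:special}
Let $Y\subset G$ be the vertex set of a nonempty finite convex subcomplex of $X(\Ga)$, and let $\widehat Y=\bigcup_{x\in Y}\Ga_x$, a full subgraph of $\La$. For $u\in\widehat Y$ choose $x\in Y\cap P_u$ and put $k_u=|Y\cap\langle u\rangle x|$. The elements $u^{k_u}$ generate the \emph{special subgroup} associated with $Y$.

\begin{thm}[{\cite[Section 6.1]{H1}}]\label{thm:special}
This subgroup has index $|Y|$ in $G$ and is isomorphic to $G(\widehat Y)$.
\end{thm}

\subsection{Coarse invariants}
\begin{thm}[{\cite[Theorem 3.35]{H1}}]\label{thm:stable}
Let $Q\subset\Ga$ be a clique such that $w\in Q$ and $\lk_\Ga(w)\subset\St_\Ga(v)$ imply $v\in Q$. Let $q\colon G\to G'$ be a quasi-isometry to any RAAG. Then every $q(xG(Q))$ is within Hausdorff distance $\delta$ of a standard flat, where $\delta$ depends only on the two graphs and the constants of $q$.
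\end{thm}

We say that $\Ga$ has \emph{no non-adjacent transvection} if $\lk_\Ga(w)\subset\St_\Ga(v)$ implies $v\in\St_\Ga(w)$. In that case the theorem applies to every maximal clique. Graphs satisfying (T) have no non-adjacent transvection, since otherwise $\lk_\Ga(w)=\lk_\Ga(v)\cap\lk_\Ga(w)$ would separate $w$ from $v$.

\section{The structure of the extension graph}\label{sec:branches}

A \emph{$v$-branch} is a component of $\La\setminus\St(v)$, where $v\in\La$. A \emph{branch} is a $v$-branch for some $v$. The boundary of a $v$-branch lies in $\lk(v)$.

\subsection{Describing the branches}
Given $v\in\Ga$ and a component $C$ of $\Ga\setminus\St_\Ga(v)$, let $B_C$ be the $v$-branch containing $C$. The boundary $\partial C$ is taken in $\Ga$, while boundaries of branches are taken in $\La$.

\begin{lem}\label{lem:tree}
Let $\Ga$ be arbitrary, $v\in\Ga$ and $g\in P_v$. Then $gB_C=B_{C'}$ if and only if $C=C'$ and $g\in G(\partial C)$. Moreover $\partial B_C=G(\partial C)\cdot\partial C$.
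\end{lem}

\begin{proof}
Each $s\in\partial C$ fixes $v$ and a vertex of $C$. So $G(\partial C)$ preserves $B_C$, and $G(\partial C)\cdot\partial C\subset\partial B_C$.

The group $G$ is obtained from $P_v$ by amalgamating each $G(C\cup\partial C)$ along $G(\partial C)$. In the Bass--Serre tree, let $o$ be the vertex corresponding to $P_v$, and let $e_C$ be the edge at $o$ corresponding to $G(\partial C)$. Every $u\in\La$ is elliptic, and it fixes $o$ exactly when $u\in\St(v)$. Commuting elliptic elements have a common fixed point. Hence the fixed subtrees of the vertices of one $v$-branch all lie beyond one edge at $o$. For $gB_C$ this edge is $ge_C$, which proves the first claim. A vertex of $\partial B_C$ fixes $o$ and a point beyond $e_C$, so it lies in $G(\partial C)$. Lemma~\ref{lem:basic}(2) completes the proof.
\end{proof}

\emph{From now on $\Ga$ satisfies} (T).

\begin{lem}\label{lem:centralizer}
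Suppose $S\subset\Ga$ separates $\Ga$ or contains a maximal clique. Then the centralizer of $S$ is $G(Z)$ for a possibly empty clique $Z\subset\Ga$. In particular, every vertex of $\La$ that commutes with $S$ lies in $\Ga$.
\end{lem}

\begin{proof}
The centralizer is $G(Z)$ with $Z=\bigcap_{u\in S}\St_\Ga(u)$. Suppose $r,t\in Z$ are distinct and non-adjacent, so that $S\subset L=\lk_\Ga(r)\cap\lk_\Ga(t)$. The set $\Ga\setminus L$ is connected and contains $r$, which is adjacent to all of $L$. Thus $\Ga\setminus S$ is connected and no clique in $S$ is maximal, a contradiction.
\end{proof}

\begin{lem}\label{lem:path}
Let $v\in\La$ and $x\in G\setminus P_v$. Then $\Ga_x\setminus\St(v)$ lies in a single $v$-branch $\beta_v(x)$. This branch meets every maximal clique of $\Ga_x$, and meets $\Ga_y$ for every neighbour $y$ of $x$. In particular, $\beta_v$ is constant along edge paths that avoid $P_v$.
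\end{lem}

\begin{proof}
We may assume $x=1$, so $v\notin\Ga$. By Lemma~\ref{lem:centralizer}, $\Ga\cap\St(v)$ neither separates $\Ga$ nor contains a maximal clique. If $y=s^{\pm1}$ with $s\in\Ga$, then $\Ga_y$ contains the maximal cliques of $\Ga$ through $s$.
\end{proof}

\begin{lem}\label{lem:structure}
Let $v\in\Ga$, and let $C$ denote a component of $\Ga\setminus\St_\Ga(v)$.
\begin{enumerate}
\item Every $v$-branch has the form $gB_C$ with $g\in P_v$.
\item Every $u\in\La\setminus\Ga$ lies in a branch $gB_C$ with $g\in P_v\setminus H_v$, for some choice of $v\in\Ga$.
\item If $B$ is a $v$-branch, $w\in\La$ and $\partial B\subset\lk(w)$, then $w\in[v]$.
\item $G(\partial C)\subset H_v$, and $A_v$ acts freely on the set of $v$-branches. Every branch with boundary $\partial B_C$ is a $v$-branch $aB_{C'}$ with $a\in A_v$.
\end{enumerate}
\end{lem}

By equivariance, (3) holds for all $v\in\La$. In particular a $v$-branch determines $[v]$.

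\begin{proof}
(1) Let $u\notin\St(v)$. Follow any edge path from a point of $P_u$ until it first meets $P_v$, at $g$. By Lemma~\ref{lem:path}, the $v$-branch of $u$ meets $\Ga_g$, so it is some $gB_C$.

(2) Take a shortest $y\in P_u$. Then $y\ne1$. Let $v^{\pm1}$ be the first letter of a geodesic from $1$ to $y$. We have $u\notin\St(v)$, as otherwise $v^{\mp1}y\in P_u$ would be shorter. Let $g$ be the last vertex of the geodesic in $P_v$. By the proof of (1), $u\in gB_C$ for some $C$. A geodesic word for $g$ involves $v$, so $g\notin H_v$ by convexity of $H_v$.

(3) By (1) we may assume $B=B_C$, and we only use that $\partial C\subset\lk(w)$. As $\partial C$ separates $C$ from $v$, Lemma~\ref{lem:centralizer} gives $w\in\Ga$. Then $\lk_\Ga(v)\cap\lk_\Ga(w)$ contains $\partial C$ and misses $C\cup\{v\}$, so it separates $\Ga$. By (T), $w\in[v]$.

(4) A twin of $v$ has no neighbour in $C$, so $\partial C\subset\St_\Ga(v)\setminus[v]$. With Lemma~\ref{lem:tree} this gives the first sentence, and with the proof of (3) it gives $(\partial C)^\perp=[v]$. By (3) and (1), a branch with boundary $\partial B_C$ is a $v$-branch $gB_{C'}$. The subgroup generated by this boundary is $gG(\partial C')g^{-1}=G(\partial C)$. Abelianizing gives $\partial C'=\partial C$. So $g$ lies in the normalizer $A_v\times G(\partial C')$, whose second factor preserves $B_{C'}$.
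\end{proof}

\subsection{Nesting of branches}

\begin{lem}\label{lem:nest}
Let $u,v,w\in\La$.
\begin{enumerate}
\item If $v\notin\St(w)$, then every $w$-branch not containing $v$ is properly contained in the $v$-branch of $w$.
\item If a branch $D$ is properly contained in a $v$-branch $B$, then so is every branch with boundary $\partial D$ that does not contain $v$.
\item Only finitely many branches contain $u$ and miss $\St(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a $w$-branch with $v\notin[w]\cup D\cup\partial D$. This is the situation in both (1) and (2). By Lemma~\ref{lem:structure}(3) there is $z\in\partial D\setminus\St(v)$. Any branch $D'$ with $\partial D'=\partial D$ and $v\notin D'$ misses $\St(v)$, and $D'\cup\{z\}$ is connected. So $D'$ is properly contained in the $v$-branch of $z$. This proves (2), and also (1) because $w$ is adjacent to $z$.

For (3), take an edge path $x_0,\dots,x_k$ from $P_u$ to $P_v$. For all $w$ outside the finite set $\bigcup\Ga_{x_i}$, the path avoids $P_w$. A $w$-branch containing $u$ is then $\beta_w(x_0)=\beta_w(x_k)$. It meets a maximal clique through $v$ by Lemma~\ref{lem:path}, so it meets $\St(v)$.
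\end{proof}

Let $B\ne B'$ be $v$-branches. An automorphism $\sigma$ of $\La$ \emph{exchanges} them if $\sigma B=B'$, $\sigma B'=B$, and $\sigma$ fixes all other vertices. This forces $\partial B=\partial B'$.

\begin{lem}\label{lem:fixed}
Suppose $\sigma$ exchanges the $v$-branches $B$ and $B'$, and let $p\notin B\cup B'\cup\partial B$. Let $D$ be a branch that does not contain $p$ and lies in neither $B$ nor $B'$. Then $\sigma D=D$.
\end{lem}

\begin{proof}
Say $D$ is a $w$-branch. Being connected, it does not lie in $B\cup B'$, so it contains a fixed vertex of $\sigma$. It suffices to show that $\sigma$ fixes $w$. If not, we may assume $w\in B$. Then $\St(w)\subset B\cup\partial B$, so $p$ lies in a $w$-branch. By Lemma~\ref{lem:nest}(1), all $w$-branches but one lie in $B$. Both $D$ and the $w$-branch of $p$ must be that one, contrary to $p\notin D$.
\end{proof}

\section{Quasi-isometric invariance of branches}\label{sec:qi}

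\subsection{The induced isomorphism}
A graph isomorphism $\alpha\colon\La\to\La'$ is \emph{geometric} if there is a quasi-isometry $q\colon G\to G'$ with
\[
\sup_{u\in\La}d_H\bigl(q(P_u),P_{\alpha u}\bigr)<\infty.
\]
Inverses and compositions of geometric isomorphisms are geometric, and $G$ acts by geometric automorphisms.

\begin{prop}\label{prop:qi}
If $G'$ is quasi-isometric to $G$, then there is a geometric isomorphism $\La\to\La'$, and $\Ga'$ satisfies \textup{(T)}.
\end{prop}

\begin{proof}
Let $q\colon G\to G'$ be a quasi-isometry with coarse inverse $\bar q$. By Theorem~\ref{thm:stable}, for each maximal flat $F\subset G$ we can choose a standard flat $F'\subset G'$ with $d_H(q(F),F')\le\delta$.

\emph{Step 1: every $w\in\Ga'$ lies in some $\Delta(F')$.} Otherwise $h_w$ takes a single value $h(F)$ on each $F'$. These values are not all equal, because $h_w\circ q$ is unbounded. Every edge lies in a maximal flat, so two maximal flats with different values intersect. After precomposing $q$ with a translation, we may assume they contain $1$. Thus $M\mapsto h(G(M))$ is a nonconstant function on the maximal cliques of $\Ga$.

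Let $S\subset\Ga$ be the set of vertices lying in two maximal cliques with different values. The function induces a locally constant function on $\Ga\setminus S$. Hence $S$ separates $\Ga$ or contains a maximal clique. By Lemma~\ref{lem:centralizer}, $\bigcap_{u\in S}P_u$ lies in a maximal flat $F_0$.

Fix $u\in S$, and take maximal flats $F_1,F_2\supset\langle u\rangle$ with $h(F_1)\ne h(F_2)$. Let $Q=\Delta(F_1')\cap\Delta(F_2')$. For $z\in Q$, the function $h_w$ is not constant on $P_z\supset F_1'\cup F_2'$, so $z$ commutes with $w$. By Lemma~\ref{lem:basic}(4) and (5), $q(\langle u\rangle)$ is coarsely contained in $\langle Q\rangle$, hence in the centralizer of $w$. Therefore each of the maps
\[
q_n\colon G\to G,\qquad q_n(x)=\bar q(w^nq(x))\qquad(n\in\Z)
\]
has bounded displacement on $\langle u\rangle$. These maps are quasi-isometries with constants independent of $n$. So $q_n(F_1)$ is within Hausdorff distance $\delta'$ of a standard flat, with $\delta'$ independent of $n$. That flat coarsely contains $\langle u\rangle$, so it lies in $P_u$ by \eqref{eq:direction}.

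We conclude that $\{q_n(1):n\in\Z\}$ is coarsely contained in $P_u$ for every $u\in S$, and hence in $F_0$ by Lemma~\ref{lem:basic}(5). Applying $q$, we find that $\langle w\rangle$ is coarsely contained in $F_0'$. So $w\in\Delta(F_0')$, a contradiction.

\emph{Step 2: $\Ga'$ has no non-adjacent transvection.} Suppose $v\ne w$ and $\lk_{\Ga'}(w)\subset\St_{\Ga'}(v)$. Let $\tau$ be the automorphism of $G'$ that sends $w$ to $wv$ and fixes the other generators. By Step 1, $\langle wv\rangle$ is coarsely contained in $\tau q(F)$ for some maximal flat $F$. By Theorem~\ref{thm:stable} for $\tau q$, it is coarsely contained in a standard flat. By Lemma~\ref{lem:basic}(5), a nontrivial power of $wv$ is conjugate into $G(Q)$ for a clique $Q\subset\Ga'$. Abelianizing gives $v,w\in Q$.

\emph{Step 3: the isomorphism.} Theorem~\ref{thm:stable} now applies to $\bar q$ as well. Let $F''$ be a maximal flat containing $F'$. Then $\bar q(F'')$ is Hausdorff close to a standard flat that coarsely contains $F$, and so to $F$ itself. Hence $F'=F''$ by \eqref{eq:direction}. By symmetry, $F\mapsto F'$ is a bijection between maximal flats. It gives a bijection $M\mapsto M'$ between the maximal cliques of $\La$ and of $\La'$.

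By Lemma~\ref{lem:basic}(4) and (5), large neighbourhoods of the flats of $M_1,\dots,M_k$ intersect in a set Hausdorff close to a flat of dimension $|\bigcap M_i|$. Thus $|\bigcap M_i|=|\bigcap M_i'|$. Given a nonempty set $\mathcal S$ of maximal cliques, consider the vertices that lie in the members of $\mathcal S$ and in no other maximal clique, and the analogous vertices for $\mathcal S'=\{M':M\in\mathcal S\}$. Cliques are finite, so finitely many of these conditions suffice on both sides. By inclusion--exclusion, the two sets of vertices have the same size. Choosing bijections between them, we get a bijection $\alpha\colon\La\to\La'$ with $\alpha M=M'$ for all $M$. It is a graph isomorphism. It is geometric because $P_u$ is the union of the maximal flats whose cliques contain $u$.

\emph{Step 4: condition} (T). Suppose $v,w\in\Ga'$, $L=\lk_{\Ga'}(v)\cap\lk_{\Ga'}(w)$, and $\Ga'\setminus L$ has a component $C$ not containing $v$. Then $C$ is a component of $\Ga'\setminus\St_{\Ga'}(v)$ with $\partial C\subset L$. Lemma~\ref{lem:tree} gives $\partial B_C\subset\lk(w)$. Applying $\alpha^{-1}$ and Lemma~\ref{lem:structure}(3), we see that $v$ and $w$ are twins. This also shows that $\Ga'$ is connected, since vertices in different components are not twins.
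\end{proof}

\subsection{Swaps and prime graphs}
A \emph{swap} of two branches is a geometric automorphism of $\La$ that exchanges them. Write $B\sim B'$ if $B=B'$ or there is a swap of $B$ and $B'$. Conjugating swaps shows that geometric isomorphisms preserve $\sim$. It also shows that $\sim$ is transitive: if $B_1,B_2,B_3$ are distinct, $\sigma$ swaps $B_1,B_2$, and $\tau$ swaps $B_2,B_3$, then $\tau\sigma\tau^{-1}$ swaps $B_1,B_3$. A \emph{class} of branches will mean an equivalence class for $\sim$. Its members are pairwise disjoint and have the same boundary.

\begin{lem}\label{lem:translate}
If $B$ is a $v$-branch and $a\in A_v$, then $B\sim aB$.
\end{lem}

\begin{proof}
We may assume $v\in\Ga$ and $a\ne1$. As $a$ fixes $\St(v)$ pointwise, there is an involutive automorphism $\sigma$ of $\La$ which equals $a$ on $B$, equals $a^{-1}$ on $aB$, and fixes all other vertices. Define an involution of $G$ by
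\[
q(x)=\begin{cases}
ax&\text{if $x\notin P_v$ and $\beta_v(x)=B$,}\\
a^{-1}x&\text{if $x\notin P_v$ and $\beta_v(x)=aB$,}\\
x&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:path}, $q$ is a translation on each edge that avoids $P_v$. The elements $a^{\pm1}$ move points of $P_v$ by the word length $|a|$. So $q$ is $(|a|+1)$-Lipschitz, and hence a quasi-isometry.

Let $x\in P_u$. If $x\notin P_v$, then $\sigma\Ga_x=\Ga_{q(x)}$, so $q(x)\in P_{\sigma u}$. If $x\in P_v$, then $q(x)=x$ is within $|a|$ of $P_{\sigma u}$, which is $P_u$ or $a^{\pm1}P_u$. Since $q$ and $\sigma$ are involutions and $q$ is Lipschitz, $d_H(q(P_u),P_{\sigma u})$ is uniformly bounded.
\end{proof}

For $v\in\Ga$, call two components $C,C'$ of $\Ga\setminus\St_\Ga(v)$ equivalent if $B_C\sim B_{C'}$. By Lemmas~\ref{lem:structure} and~\ref{lem:translate}, the classes of $v$-branches are the sets
\begin{equation}\label{eq:class}
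\E=\{gaB_C: a\in A_v,\ C\in\C\},
\end{equation}
where $g\in H_v$ and $\C$ is an equivalence class of components. The branches listed in \eqref{eq:class} are distinct by Lemma~\ref{lem:tree}. So for every $v\in\La$, a class $\E$ of $v$-branches consists of a finite number $n(\E)$ of free $A_v$-orbits. In \eqref{eq:class}, $n(\E)=|\C|$.

\begin{definition}\label{def:prime}
Let $d(v)$ be the greatest common divisor of the numbers $n(\E)$ over all classes of $v$-branches, with $d(v)=1$ if there are none. Put $m(\E)=n(\E)/d(v)$. A graph satisfying (T) is \emph{prime} if $d(v)=1$ for all its vertices.
\end{definition}

For centreless groups of type II, the setting of \cite[Section 6.2]{H2}, swaps are the elementary permutations of that paper, and the two notions of primeness agree.

\begin{lem}\label{lem:count}
A geometric isomorphism $\alpha\colon\La\to\La'$ satisfies $m(\alpha\E)=m(\E)$ for every class $\E$.
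\end{lem}

\begin{proof}
Let $\E_1,\E_2$ be classes of $v$-branches, and put $n_i=n(\E_i)$ and $n_i'=n(\alpha\E_i)$. It suffices to prove $n_1'n_2=n_2'n_1$, since proportional families of positive integers agree after division by their greatest common divisors. We may assume $\alpha v\in\Ga'$.

For a branch $B$ put $P(B)=\bigcup_{u\in B}P_u$. Let $h\colon G'\to\Z^r$ have the coordinates $h_w$ for $w\in[\alpha v]$. If $B'$ is an $\alpha v$-branch, then $h$ is constant on each $P_u$ with $u\in B'$, and these sets intersect for adjacent vertices by Lemma~\ref{lem:basic}(3). So $h$ has a single value on $P(B')$, which we call the height of $B'$. Each $A_{\alpha v}$-orbit contains exactly one branch of each height.

The free $A_v$-sets $\E_1\times\{1,\dots,n_2\}$ and $\E_2\times\{1,\dots,n_1\}$ both have $n_1n_2$ orbits. Choose an equivariant bijection between them. The distance between $P(B_1)$ and $P(B_2)$ takes finitely many values on matched pairs. As $\alpha$ is geometric, the distance between $P(\alpha B_1)$ and $P(\alpha B_2)$ is bounded on matched pairs by some integer $\rho$. So their heights differ by at most $\rho$ in each coordinate. Counting the elements with height in $[-k,k]^r$ gives
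\[
n_1'n_2(2k+1)^r\le n_2'n_1(2k+2\rho+1)^r .
\]
Letting $k\to\infty$ gives $n_1'n_2\le n_2'n_1$. The reverse inequality follows by symmetry.
\end{proof}

\section{Folding branches}\label{sec:fold}

\subsection{Motivating discussion and overview}
The model to keep in mind, taken from \cite{H2}, consists of several pentagons and hexagons glued along the star of a vertex $v$. Suppose there are four pentagons and six hexagons. Then $\Ga$ is covered by two copies of the graph $\Ga_0$ with two pentagons and three hexagons, and $G(\Ga)$ has index two in $G(\Ga_0)$. We get a map $\Ga\to\Ga_0$ by folding $v$-branches onto equivalent ones. We must not fold together two branches that meet the same copy. To prevent this, we label the pentagons with two labels and the hexagons with three, and fold only when the labels agree.

In general branches are nested, and a fold carries along all the smaller branches inside the folded one. Every class is infinite, so there is room to move these smaller branches first to positions with the correct labels. This is all that the proof of Proposition~\ref{prop:fold} requires beyond a count showing that the process stops.

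\subsection{The cube complex}\label{sec:K}
Choose $V\subset\Ga$ containing one vertex from each twin class. For each $v\in V$ and each equivalence class $\C$ of components of $\Ga\setminus\St_\Ga(v)$, choose a bijection
\begin{equation}\label{eq:choice}
(t_v,\ell_v)\colon\C\to\{0,\dots,d(v)-1\}\times\Z/m\Z,\qquad m=|\C|/d(v).
\end{equation}
We regard $t_v$ as a locally constant function on $\Ga\setminus\St_\Ga(v)$. Let $v,w\in V$ be distinct and non-adjacent, and let $u\in\Ga\setminus\St_\Ga(v)$. Distinct components lie in distinct branches by Lemma~\ref{lem:tree}, so Lemma~\ref{lem:nest}(1) gives
\begin{equation}\label{eq:nest}
t_v(u)\ne t_v(w)\ \Longrightarrow\ u\notin\St_\Ga(w)\ \text{ and }\ t_w(u)=t_w(v).
\end{equation}
Let $K$ be the set of points $\xi$ of the grid $\prod_{v\in V}\{0,\dots,d(v)-1\}$ such that
\begin{equation}\label{eq:consistent}
\xi_v=t_v(w)\quad\text{or}\quad\xi_w=t_w(v)
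\end{equation}
for all distinct non-adjacent $v,w\in V$. A \emph{$v$-edge} joins two points of $K$ that differ by $1$ in the $v$-coordinate and agree elsewhere. For $\xi\in K$ put
\[
\Phi(\xi)=\{u\in\Ga: t_v(u)=\xi_v\text{ for all }v\in V\setminus\St_\Ga(u)\}.
\]

\begin{lem}\label{lem:K}\
\begin{enumerate}
\item Every clique of $\Ga$ lies in some $\Phi(\xi)$. In particular $K\neq\emptyset$.
\item $K$ is a median graph, isometrically embedded in the grid. If there is a $v$-edge at $\xi$, then $v\in\Phi(\xi)$.
\item A $v$-edge and a $w$-edge at $\xi$ span a square if and only if $v$ and $w$ are adjacent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M$ be a maximal clique. For $v\in V\setminus M$, let $\xi_v$ be the value of $t_v$ on the nonempty clique $M\setminus\St_\Ga(v)$. For $v\in V\cap M$ put $\xi_v=0$. To check \eqref{eq:consistent} we may assume $v\notin M$, and then we apply \eqref{eq:nest} to any $u\in M\setminus\St_\Ga(v)$. So $\xi\in K$, and $M\subset\Phi(\xi)$ by construction.

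(2) We claim that distinct $\xi,\eta\in K$ differ in some coordinate $v\in\Phi(\xi)$. Put $U_v=\{u\in\Ga\setminus\St_\Ga(v):t_v(u)\ne\xi_v\}$. Among the coordinates where $\xi$ and $\eta$ differ, choose $v$ with $|U_v|$ largest. If $v\notin\Phi(\xi)$, then $v\in U_w$ for some $w\in V$. Applying \eqref{eq:consistent} to $\xi$ and then to $\eta$, we get $t_v(w)=\xi_v\ne\eta_v$ and $\eta_w=t_w(v)\ne\xi_w$. By \eqref{eq:nest}, $U_v\subset U_w\setminus\{v\}$. This contradicts the choice of $v$ and proves the claim.

The claim gives the statement about edges. If $v\in\Phi(\xi)$, then changing $\xi_v$ preserves \eqref{eq:consistent}, so the claim also lets us move $\xi$ one step towards $\eta$ within $K$. Hence $K$ is isometrically embedded. Among any three points of $K$, two satisfy the same alternative of a given condition \eqref{eq:consistent}, and then so does their coordinatewise median. Thus $K$ is a median graph.

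(3) We may assume $v\ne w$. If $v$ and $w$ are adjacent, then no condition \eqref{eq:consistent} involves both, so the fourth corner lies in $K$. If not, then $\xi_v=t_v(w)$ and $\xi_w=t_w(v)$ because $v,w\in\Phi(\xi)$, so the fourth corner violates \eqref{eq:consistent}.
\end{proof}

\subsection{The folding argument}
Fix $\eta\in K$. Let $v\in V$ and $g\in P_v$. Call the $v$-branch $gB_C$ \emph{allowed} if $g\in H_v$ and $t_v(C)=\eta_v$, and \emph{forbidden} otherwise. This is well defined by Lemma~\ref{lem:tree}, since $G(\partial C)\subset H_v$. All other branches are neither allowed nor forbidden. By \eqref{eq:class}, each class $\E$ of $v$-branches with $v\in V$ has exactly $m(\E)$ allowed members. By Lemma~\ref{lem:structure}(2), a vertex of $\La$ that lies in no forbidden branch belongs to $\Ga$, and therefore to $\Phi(\eta)$.

A \emph{labelling} $\lambda$ consists of a map $\E\to\Z/m(\E)\Z$ for every class $\E$, which is injective on the allowed members of $\E$. A set $R\subset\La$ is \emph{rainbow} if it does not meet two distinct equivalent branches with the same label.

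\begin{prop}\label{prop:fold}
For every labelling and every finite set $W\subset\La$, there is a map $f\colon W\to\Phi(\eta)$ whose restriction to each rainbow subset of $W$ extends to an automorphism of $\La$.
\end{prop}

\begin{proof}
Each class is infinite, and only finitely many of its members are allowed or meet $W$. By relabelling the others, we may assume that every label occurs infinitely often in every class.

Call a branch \emph{bad} if it is contained in, or equal to, a forbidden branch. A bad branch misses $\St(v)$ for some $v\in V$. So the number $\nu(W)$ of bad branches meeting $W$ is finite, by Lemma~\ref{lem:nest}(3). We induct on $\nu(W)$. If $\nu(W)=0$, then $W\subset\Phi(\eta)$ and we take the inclusion.

Otherwise let $B$ be maximal under inclusion among the bad branches meeting $W$. It is a forbidden $v$-branch for some $v\in V$, and no forbidden branch properly contains it. Let $B'$ be the allowed branch with the same class and label as $B$. Adding a constant to the labels in one class does not change the rainbow sets. We may therefore assume that every branch containing the vertex $v$ has label $0$.

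\emph{Step 1: no bad branch contains $v$, and $B'$ is not bad.} Let $D$ be a forbidden $w$-branch, $w\in V$. Suppose $v\in D$. Then $t_w(v)\ne\eta_w$, so $t_v(w)=\eta_v$ by \eqref{eq:consistent}. The $v$-branch of $w$ is thus allowed, and $w\notin B$. Lemma~\ref{lem:nest}(1) gives $B\subsetneq D$, a contradiction.

Now suppose $B'\subset D$. The inclusion is proper because $B'$ is allowed. As $B$ is not properly contained in $D$, Lemma~\ref{lem:nest}(2) gives $w\in B$. By Lemma~\ref{lem:nest}(1), $B'$ lies in the $w$-branch of $v$. So $v\in D$, which we have just excluded.

\emph{Step 2: there is a swap $\sigma$ of $B$ and $B'$ such that $\lambda(\sigma D)=\lambda(D)$ for every branch $D\subset B$ meeting $W$.} The two labels lie in the same cyclic group by Lemma~\ref{lem:count}, and they agree for $D=B$. The branches properly contained in $B$ that meet $W$ are bad, so there are finitely many. List them as $D_1,\dots,D_k$, with $D_j\not\subset D_i$ for $j<i$.

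Start with any swap $\sigma$ of $B$ and $B'$, and suppose the equality holds for $D_1,\dots,D_{i-1}$. Choose a branch $D'\sim\sigma D_i$ that has label $\lambda(D_i)$ and misses the finite set $\sigma W\cup\{v\}$. Since $\sigma D_i\subsetneq B'$, Lemma~\ref{lem:nest}(2) gives $D'\subsetneq B'$. Let $\tau$ be a swap of $\sigma D_i$ and $D'$. It moves only vertices of $B'$, so $\tau\sigma$ is again a swap of $B$ and $B'$.

For $j<i$, the branch $\sigma D_j$ does not contain $v$. It is not contained in $\sigma D_i$, by the ordering, nor in $D'$, since it meets $\sigma W$. Lemma~\ref{lem:fixed} applies to $\tau$ with $p=v$, because $B'$ misses $\St(v)$. It gives $\tau\sigma D_j=\sigma D_j$. So $\tau\sigma$ satisfies the equality for $D_1,\dots,D_i$, and after $k$ rounds we have the required swap.

\emph{Step 3: the fold.} Define $\phi\colon W\to\La$ to be $\sigma$ on $W\cap B$ and the identity on $W\setminus B$. Let $R\subset W$ be rainbow. We claim that $\phi|_R$ extends to an automorphism of $\La$, and that $\phi(R)$ is rainbow.

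This is clear if $R$ misses $B$. Otherwise $R$ misses $B'$, so $\phi|_R=\sigma|_R$. As $\sigma$ preserves $\sim$, it suffices to check that $\lambda(\sigma D)=\lambda(D)$ for each branch $D$ meeting $R$. If $v\in D$, then $v\in\sigma D$ and both labels are $0$. If $D\subset B$, use Step 2. In the remaining case $\sigma D=D$ by Lemma~\ref{lem:fixed} with $p=v$, since $D\not\subset B'$.

\emph{Step 4: $\nu(\phi(W))<\nu(W)$.} Let $\nu_0$ be the number of bad branches that meet $W$ and are not contained in $B$. Then $\nu(W)=\nu_0+k+1$. Let $D$ be a bad branch meeting $\phi(W)$. As $\phi(W)$ misses $B$, we have $D\not\subset B$. If $D$ meets $W$, it is one of the $\nu_0$ branches just counted. If not, then $\sigma^{-1}D$ meets $W$, and so $\sigma D\ne D$. Step 1 and Lemma~\ref{lem:fixed} now give $D\subsetneq B'$, so $D=\sigma D_i$ for some $i$. Hence $\nu(\phi(W))\le\nu_0+k$.

By induction there is a map $f_1\colon\phi(W)\to\Phi(\eta)$ as in the statement. By Step 3, $f=f_1\circ\phi$ has the required property.
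\end{proof}

We call $\Ga_0=\Phi(\eta)$ the \emph{core} of $\Ga$.

\begin{cor}\label{cor:core}\
\begin{enumerate}
\item There is a map $c\colon\Ga\to\Ga_0$ that restricts to a graph isomorphism $\Phi(\xi)\to\Ga_0$ for every $\xi\in K$.
\item If $G'$ is quasi-isometric to $G$, then the cores of $\Ga$ and $\Ga'$ are isomorphic, whatever choices are made in defining them.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $v\in V$ and $g\in P_v$, give the $v$-branch $gB_C$ the label $\ell_v(C)$ from \eqref{eq:choice}. Label the other branches arbitrarily. This is a labelling by \eqref{eq:class}.

Each $\Phi(\xi)$ is rainbow. Indeed, for $v\in V$ the only $v$-branches it can meet are the $B_C$ with $t_v(C)=\xi_v$, and equivalent ones among these have distinct labels. For $w\notin\Ga$ it meets at most one $w$-branch, by Lemma~\ref{lem:path}. Proposition~\ref{prop:fold} with $W=\Ga$ gives a map $c$ that embeds every $\Phi(\xi)$ as a full subgraph of $\Phi(\eta)$. Since $\eta$ was arbitrary, all the $\Phi(\xi)$ have the same size. So these embeddings are isomorphisms.

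(2) By Proposition~\ref{prop:qi}, $\Ga'$ satisfies (T) and there is a geometric isomorphism $\alpha\colon\La'\to\La$. By the proof of (1), the core $\Ga_0'$ meets at most $m(\E')$ members of each class $\E'$ in $\La'$. By Lemma~\ref{lem:count}, $W=\alpha\Ga_0'$ meets at most $m(\E)$ members of each class $\E$ in $\La$. So there is a labelling for which $W$ is rainbow: label the allowed members of each class first, and then extend injectively over the members meeting $W$. Proposition~\ref{prop:fold} embeds $\Ga_0'$ as a full subgraph of $\Ga_0$. By symmetry, $\Ga_0'\cong\Ga_0$.
\end{proof}

\subsection{Recognizing special subgroups}

\begin{prop}\label{prop:special}
There is a finite convex subcomplex of $X(\Ga_0)$ whose vertex set $Y$ satisfies $|Y|=|K|$ and $\widehat Y\cong\Ga$.
\end{prop}

\begin{proof}
Fill in the cubes of the median graph $K$. Orient each $v$-edge in the increasing direction, and send it to the loop $c(v)$ in the Salvetti complex of $\Ga_0$. We use Lemma~\ref{lem:K} and the fact that $c$ is an isomorphism on each $\Phi(\xi)$. They show that distinct edges at $\xi$ go to distinct half-edges, and that two edges at $\xi$ span a square exactly when their images do. So the map extends over the cubes and embeds every link as a full subcomplex. By Section~\ref{sec:cubes}, it lifts to an isomorphism $\iota$ onto a convex subcomplex of $X(\Ga_0)$. Let $Y$ be its vertex set.

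For $u\in\Ga$ let $K_u=\{\xi\in K:u\in\Phi(\xi)\}$. This set is obtained by fixing some coordinates, so it is nonempty and convex by Lemma~\ref{lem:K}. Suppose a $v$-edge joins $\xi\in K_u$ to $\xi'$. Then $u,v\in\Phi(\xi)$, and
\[
\xi'\in K_u\iff u\in\St_\Ga(v)\iff c(u)\in\St_{\Ga_0}(c(v))\iff\iota(\xi')\in P_{\iota(\xi)\cdot c(u)}.
\]
As $K_u$ is connected, the vertex $\theta(u)=\iota(\xi)\cdot c(u)$ of $\widehat Y$ does not depend on $\xi\in K_u$. As $Y\cap P_{\theta(u)}$ is convex, hence connected, it equals $\iota(K_u)$.

The map $\theta\colon\Ga\to\widehat Y$ sends each $\Phi(\xi)$ isomorphically onto $\iota(\xi)\cdot\Ga_0$. So it is surjective, and it sends edges to edges by Lemma~\ref{lem:K}(1). Suppose $\theta(u)$ and $\theta(u')$ are equal or adjacent. Then $Y$, $P_{\theta(u)}$ and $P_{\theta(u')}$ intersect pairwise, by Lemma~\ref{lem:basic}(3). Helly's property gives $\xi\in K_u\cap K_{u'}$. Since $u,u'\in\Phi(\xi)$, they are respectively equal or adjacent. Thus $\theta$ is an isomorphism.
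\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Ga_0$ be the core of $\Ga$. Assume (1). Then $\Ga'$ satisfies (T) by Proposition~\ref{prop:qi}, and its core is isomorphic to $\Ga_0$ by Corollary~\ref{cor:core}(2). Proposition~\ref{prop:special} for $\Ga'$ and Theorem~\ref{thm:special} give (4). Taking $\Ga'=\Ga$ shows that $G(\Ga)$ itself embeds with finite index in $G(\Ga_0)$. The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ follow.

A graph satisfying (T) equals its core if and only if it is prime. Indeed, if every $d(v)$ is $1$, then $K$ is a point and $\Phi(\eta)=\Ga$. If $d(v)>1$ for some $v\in V$, then $t_v$ is not constant and $\Phi(\eta)\ne\Ga$. By Corollary~\ref{cor:core}(2), the core of $\Ga_0$ is isomorphic to $\Ga_0$, so $\Ga_0$ is prime. Any prime graph $\Ga'$ satisfying (1) equals its core, so it is isomorphic to $\Ga_0$. Finally, if no star separates $\Ga$, then every $n(\E)$ is $1$ by \eqref{eq:class}. Hence $\Ga$ is prime and $\Ga_0=\Ga$.
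\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Graphs of weak type I are prime, so the first statement follows from the uniqueness in Theorem~\ref{thm:main}.

For the second, let $n=\max(|\Ga|,|\Ga'|)$. The grid of Section~\ref{sec:K} for a graph with at most $n$ vertices has at most $n^n$ points. By the preceding proof and Theorem~\ref{thm:special}, $G(\Ga)$ and $G(\Ga')$ are quasi-isometric if and only if there are a full subgraph $\Theta\subset\Ga$ and convex sets $Y,Y'\subset G(\Theta)$, each with at most $n^n$ elements, such that $\widehat Y\cong\Ga$ and $\widehat{Y'}\cong\Ga'$. After translation, $Y$ and $Y'$ contain $1$ and lie in the ball of radius $n^n$. The word problem in RAAGs is solvable, so this condition can be checked by a finite search.
\end{proof}

\end{document}
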